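\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rn}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Price of Explainability for Rule Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Describing a $k$-means clustering by a tree of axis-aligned cuts with $k$ leaves can increase its cost by a factor of $\Omega(k)$. We show that this loss comes from the tree structure. It disappears if the explanation is a \emph{rule list}: an ordered list of axis-aligned boxes, in which each point is labeled by the first box containing it.

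With exactly $k$ rules, one per cluster and each with at most $k-1$ threshold conditions, the price of explainability for $k$-means is $O(\ln^6 k)$. With $(1+\delta)k$ rules, for any fixed $\delta>0$, we show that the price is $\Theta(\ln k)$, whereas trees of the same size are known to pay $\Omega(\ln^2 k)$ when $\delta$ is small.

Both results extend to the $\ell_p^p$ objective for every fixed $p\ge 1$, where trees with $k$ leaves pay $\Omega(k^{p-1})$. In particular, lists with $(1+\delta)k$ rules have price $\Theta(\ln k)$ for all of these objectives, so that $k$-means is no harder to explain than $k$-medians.
\end{abstract}

\section{Introduction}

The clusters of a $k$-means solution are Voronoi cells, and their boundaries may involve arbitrary linear combinations of the features. Dasgupta, Frost, Moshkovitz and Rashtchian~\cite{DFMR20} proposed to replace them by the leaves of a \emph{threshold tree}, a decision tree whose nodes each compare one feature with one number. The \emph{price of explainability} is the worst-case factor by which this replacement increases the cost.

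For $k$-medians the price is small: Gupta, Pittu, Svensson and Yuan~\cite{GPSY23} proved that it is $(1+o(1))\ln k$. For $k$-means it is exponentially larger. The same paper gives an upper bound of $O(k\ln\ln k)$, which is close to the lower bound of $\Omega(k)$ from~\cite{GJPS21,EMN22}. For the $\ell_p^p$ objective the lower bound grows to $\Omega(k^{p-1})$~\cite{GJPS21}. Makarychev and Shan~\cite{MS22} showed that extra leaves help: with $(1+\delta)k$ leaves the price for $k$-means is $O(\delta^{-1}\ln^2k\ln\ln k)$, and it is $\Omega(\delta^{-1}\ln^2 k)$ for every fixed $\delta<1/100$.

A threshold tree makes two restrictions at once. It describes every cluster by one conjunction of single-feature conditions, and it requires these conjunctions to come from recursive splitting. Which of them is responsible for the polynomial price of $k$-means? To find out, we keep the first and drop the second. The resulting model is the classical decision list of Rivest~\cite{Rivest87}:
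\begin{quote}
\textbf{if} $x_3\le 2$ and $x_7>5$ \textbf{then} cluster 4; \textbf{else if} $x_1>0$ and $x_3\le 6$ \textbf{then} cluster 2; \dots; \textbf{else} cluster 9.
\end{quote}
We call this a \emph{rule list}. A threshold tree with $k$ leaves is a rule list with $k$ rules, each having at most $k-1$ conditions. Our first result says that lists obeying these same two bounds have an exponentially smaller price.

\begin{theorem}[One rule per cluster]\label{thm:exact}
Fix $p\ge1$. Given $k$ reference centers, a randomized polynomial-time algorithm outputs a list of exactly $k$ rules, one per center and each with at most $k-1$ conditions, whose expected $\ell_p^p$ cost is $O(\ln^{2p+2}k)$ times the reference cost. For $k$-means this factor is $O(\ln^6k)$, and the whole list uses $O(k\ln k)$ features.
\end{theorem}

If a few clusters may have more than one rule, we can determine the price up to a constant factor. The number of clusters is still $k$.

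\begin{theorem}[Upper bound with $(1+\delta)k$ rules]\label{thm:tight}
Fix $p\ge1$ and $\delta\in(0,1)$. For any $k$ reference centers there is a random list of at most $(1+\delta)k$ rules, labeled by these centers, whose expected $\ell_p^p$ cost is $O(\ln k)$ times the reference cost. For $k$-means the list uses $O(k\ln k)$ features.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $p\ge1$. For all $N\ge k$ there is an instance on which every list of at most $N$ rules, labeled by any $k$ centers, has $\ell_p^p$ cost $\Omega(\ln k/\ln(2N/k))$ times that of the optimal $k$-clustering.
\end{theorem}

The table summarizes the situation for $k$-means, for a fixed $\delta<1/100$. The best bounds previously available for lists were those inherited from trees.

\begin{center}
\begin{tabular}{lcc}
\hline
 & $k$ leaves or rules & $(1+\delta)k$ leaves or rules\\
\hline
threshold trees & $\Omega(k)$, \ $O(k\ln\ln k)$ & $\Omega(\ln^2k)$, \ $O(\ln^2k\ln\ln k)$\\
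rule lists (this paper) & $\Omega(\ln k)$, \ $O(\ln^6 k)$ & $\Theta(\ln k)$\\
\hline
\end{tabular}
\end{center}

Our constructions look only at the centers, and their guarantees hold for each point of $\RR^d$ separately. This carries them over to other objectives.

\begin{cor}\label{cor:other}
With $(1+\delta)k$ rules, the price for the objective $\sum_x\|x-\pi(x)\|_p^z$, where $0<z\le p$, is $\Theta((\ln k)^{z/p})$. In particular it is $\Theta(\sqrt{\ln k})$ for Euclidean $k$-medians. For kernel $k$-means with a Gaussian kernel, the price is $O(\ln k)$ with $(1+\delta)k$ rules and $O(\ln^6k)$ with $k$ rules.
\end{cor}

Gupta et al.~\cite{GPSY23} also asked whether the best explainable $k$-means clustering can be approximated much better than within a factor of about $k$. Theorem~\ref{thm:exact} gives a positive answer when the output may be a list. Applied to a constant-factor $k$-means solution, it finds $k$ rules that cost at most $O(\ln^6k)$ times as much as the best tree or list with $k$ clusters.

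These results concern lists, and do not change the known bounds for trees. They also leave three questions open. First, with exactly $k$ rules the price for $k$-means is only known to lie between $\ln k$ and $\ln^6k$. Second, the constant in Theorem~\ref{thm:tight} is exponential in $\delta^{-1}\ln(1/\delta)$, which we have no reason to believe necessary. Third, our rules can be long. A list obtained from a tree with $k$ leaves can be rewritten with at most $\log_2k$ conditions per rule~\cite{Blum92}, and we do not know whether Theorem~\ref{thm:exact} holds with rules of polylogarithmic length.

\subsection{Outline and Technical Overview}

\paragraph{Why trees are expensive.}
Suppose that the centers are far apart but their projections on each axis are closely spaced. The root cut of a tree then passes close to some center. A point near that center can be moved across the cut at a tiny squared distance, and once across, it can never return. In a list, a point that misses the box of its own center can still be caught by a later box nearby. The difficulty is to provide such second chances when there are almost no rules to spare.

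\paragraph{From $\ell_p$ to boxes.}
We divide the $i$th coordinate by $E_i^{1/p}$, where the $E_i$ are independent exponentials, and measure distances in the $\ell_\infty$ norm. This is a standard embedding~\cite{AIK09,BG15,AIR18}. Balls become boxes, distances between centers shrink by a factor of at most $O(\ln^{1/p}k)$, and a fixed distance is stretched by a factor above $t$ with probability at most $t^{-p}$. That tail just fails to have a finite $p$th moment. Truncating the weights repairs this at the cost of one more logarithm.

\paragraph{One ball per center.}
For Theorem~\ref{thm:exact} we need an ordered list of balls, one around each center, such that the first ball containing a point belongs to an approximately nearest center. We build the list from back to front by ball carving~\cite{LS93,Bartal96}, at geometrically decreasing scales. The centers used at one scale must stay outside all the smaller balls, so they block their neighborhoods. However, a blocked center lies deep inside the ball that blocks it. Hence every scale gives every center a fresh chance of being well covered.

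\paragraph{Removing the extra logarithms.}
With $O(k)$ balls, a constant-factor approximate nearest neighbor can be found in any metric space~\cite{HarPeled01,SSS06}. Combined with the truncated embedding, this would give a price of $O(\ln^2k)$. To reach $O(\ln k)$ we take two independent embeddings and merge their lists by radius. The minimum of two stretches has a finite $p$th moment, but the merged list does not always follow the better embedding. We show that it follows the worse one only on a constant number of scales in expectation. Finally, we apply this construction to only a small fraction of the centers, and give each of the others a single rule at the front of the list.

\paragraph{The lower bound.}
The centers form a linear code, and the data points are noisy codewords. A long rule is rarely satisfied by a noisy codeword. A short rule is a low-degree polynomial in the message, and a rank argument shows that few short rules can be useful at the same time.

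\paragraph{Outline.}
The random embedding is described in \S\ref{sec:boxes}. We prove Theorem~\ref{thm:exact} in \S\ref{sec:exact}, Theorem~\ref{thm:lower} in \S\ref{sec:lower}, and Theorem~\ref{thm:tight} and Corollary~\ref{cor:other} in \S\ref{sec:tight}.

\subsection{Further Related Work}

The price of threshold trees has also been studied in low dimensions~\cite{LM21,CH22} and for kernel clustering~\cite{FVG24}. Makarychev and Shan gave another tight analysis of random cuts for $k$-medians~\cite{MS23}. They also showed that trees with $k$ leaves pay $\Omega(\ln k)$ for Euclidean $k$-medians~\cite{MS21}. Trees with more than $k$ leaves were introduced by Frost et al.~\cite{FMR20}, and Gamlath et al.~\cite{GJPS21} listed more general notions of explainability as a direction for research. Describing clusters by rectangles or polyhedra is an established practical approach~\cite{PM01,LG22}, but we are not aware of worst-case bounds on its price.

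Lemma~\ref{lem:linear} is a variant of the reduction from nearest neighbor search to point location in balls, due to Har-Peled~\cite{HarPeled01} and made linear in size by Sabharwal et al.~\cite{SSS06}. We prove it because we need an additional gap property. Sampling a coordinate according to its largest share in a distance between two centers, as we do in \S\ref{sec:boxes}, is an idea used by Herold et al.~\cite{HNSVW25}. Our truncation of the weights plays the role of the ban on cuts between close centers in~\cite{GJPS21}.

\subsection{Preliminaries and Notation}

Throughout, $p\ge1$ is fixed and $\|\cdot\|$ is the $\ell_p$ norm. The reference centers form a set $\cU\subset\RR^d$ of $k\ge2$ points. The letter $C$ denotes constants that depend only on $p$ and may change from line to line.

\emph{Rule lists.} A \emph{condition} compares one coordinate with a threshold. A \emph{rule} is a conjunction of conditions, that is, an axis-aligned box, together with a center called its \emph{label}. A \emph{rule list} is a sequence of rules, the last of which has no conditions. It assigns to each $x\in\RR^d$ the label $\pi(x)$ of the first rule containing $x$. Its $\ell_p^p$ cost on a data set $\cX$ is $\sum_{x\in\cX}\|x-\pi(x)\|^p$. The cases $p=1$ and $p=2$ are $k$-medians and $k$-means.

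\emph{A single point suffices.} To prove an upper bound of $\alpha$, we construct a random list such that
\begin{equation}\label{eq:goal}
\EE\,\|c-\pi(x)\|^p\le\alpha\,\|x-c\|^p\qquad\text{for all }x\in\RR^d,\ c\in\cU .
\end{equation}
Taking $c$ to be the center nearest to $x$ gives $\EE\|x-\pi(x)\|^p\le2^p(1+\alpha)\|x-c\|^p$, and we can sum this over the data set.

\section{Random Boxes}\label{sec:boxes}

A \emph{sample} is a vector $(E_1,\dots,E_d)$ of independent exponential random variables of rate $1$. It defines a norm
\[
\rn{v}:=\max_i\frac{|v_i|}{E_i^{1/p}}
\]
whose balls are boxes. For every $v$ and every $t>0$,
\begin{equation}\label{eq:tail}
\Pr[\rn v\le t]=e^{-(\|v\|/t)^p},\qquad\text{and so}\qquad\Pr[\rn v>t]\le(\|v\|/t)^p .
\end{equation}
When there are several independent samples, we distinguish their norms by subscripts. We will use Harris's inequality~\cite{Harris60}: an event that is increasing in independent variables is negatively correlated with an event that is decreasing in them.

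\subsection{The Soft Distance to a Set}

For a point $c$ and a finite nonempty set $S$, write $\rn{c-S}:=\min_{q\in S}\rn{c-q}$. The \emph{soft distance} $\sigma(c,S)$ is the median of this random variable. It is $0$ if $c\in S$. Otherwise it is positive and $\Pr[\rn{c-S}\le\sigma(c,S)]=1/2$. Note that $\sigma(c,\{q\})\ge\|c-q\|$.

The minimum of $n$ independent exponentials of rate $1$ is exponential of rate $n$. Hence, for independent samples $1,\dots,n$,
\begin{equation}\label{eq:super}
\rn{\cdot}\quad\text{has the same distribution as}\quad n^{-1/p}\max_{a\le n}\rn{\cdot}_a .
\end{equation}
This implies that $\rn{c-S}$ is concentrated, whatever the shape of $S$.

\begin{lemma}[Soft Distance]\label{lem:soft}
Let $c\notin S$ and $\sigma=\sigma(c,S)$.
\begin{enumerate}[nosep,label=(\roman*)]
\item For $y\ge1$ we have $\Pr[\rn{c-S}\le\sigma/y]\le2^{-\lfloor y^p\rfloor}$ and $\Pr[\rn{c-S}>y\sigma]\le2y^{-p}$.
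\item For any vector $v$ we have $\Pr[\rn{c-S}_a\le\rn v_b]\le C(\|v\|/\sigma)^p$, whether the samples $a$ and $b$ are independent or the same.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(t)=\Pr[\rn{c-S}\le t]$. If some $q\in S$ is within distance $t$ of $c$ in each of $n$ norms, then $\rn{c-S}_a\le t$ for every $a$. So~\eqref{eq:super} gives $F(n^{-1/p}t)\le F(t)^n$. Let $n=\lfloor y^p\rfloor$. Taking $t=\sigma$ gives the first bound. Taking $t=n^{1/p}\sigma$ gives $F(y\sigma)\ge2^{-1/n}\ge1-2y^{-p}$.

The event in (ii) implies that $\rn v_b>\sigma$, or that for some $j\ge0$ we have both $\rn{c-S}_a\le\sigma/2^j$ and $\rn v_b>\sigma/2^{j+1}$. The last two events are independent if $a\neq b$, and negatively correlated by Harris's inequality if $a=b$. By (i) and~\eqref{eq:tail}, the total probability is at most $(\|v\|/\sigma)^p\big(1+\sum_{j\ge0}2^{-2^j}2^{(j+1)p}\big)$.
\end{proof}

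\subsection{Good Samples}

For distinct centers $c,q$, let $a_i(c,q):=|c_i-q_i|^p/\|c-q\|^p$ be the share of coordinate $i$ in their distance. Let $m_i:=\max_{c\neq q}a_i(c,q)$. Then $\sum_im_i\le\binom k2$. For $p=2$ we even have $\sum_im_i\le k-1$. Indeed, $m_i$ is then at most the $i$th diagonal entry of the orthogonal projection onto the span of the differences of centers.

Set $A:=6\ln k$ and $L:=A^{1/p}$, and let $I:=\{i:E_i\le Am_i\}$ be the set of \emph{selected} features. We use two truncated versions of $\rn{\cdot}$:
\[
\rn v^\circ:=\max_{i\in I}\frac{|v_i|}{E_i^{1/p}},\qquad\qquad
\rn v^*:=\max_{i\in I}\frac{|v_i|}{\max(E_i,\,Am_i/k^2)^{1/p}} .
\]
Clearly $\rn v^*\le\rn v^\circ\le\rn v$. Call the sample \emph{good} if $|I|\le4A\sum_im_i$, and if every pair of distinct centers $c,q$ has a coordinate $i$ with
\begin{equation}\label{eq:good}
a_i(c,q)\ge m_i/k^2\qquad\text{and}\qquad E_i\le A\,a_i(c,q).
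\end{equation}
For $p=2$, a good sample selects $O(k\ln k)$ features.

\begin{lemma}[Good Samples]\label{lem:good}
A sample is good with probability at least $1/2$. If it is good, then all $c,q\in\cU$ satisfy
\[
\|c-q\|/L\le\rn{c-q}^*\le\rn{c-q}^\circ=\rn{c-q}.
\]
Moreover, without conditioning, $\EE(\rn v^*)^p\le(1+2\ln k)\|v\|^p$ for every $v$.
\end{lemma}

\begin{proof}
Fix a pair of centers. The coordinates with $a_i<m_i/k^2$ have total share at most $1/2$. So~\eqref{eq:good} fails for all $i$ with probability at most $e^{-A/2}=k^{-3}$. Some pair fails with probability at most $1/(2k)\le1/4$. By Markov's inequality, $|I|$ is too large with probability at most $1/4$.

A coordinate satisfying~\eqref{eq:good} is selected and has $\max(E_i,Am_i/k^2)\le Aa_i$. This gives $\rn{c-q}^*\ge\|c-q\|/L$. A coordinate outside $I$ has $E_i>Aa_i$, so it contributes at most $\|c-q\|/L$ to $\rn{c-q}$ and can be dropped.

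For the last claim, bound the maximum by the sum. The coefficient of $|v_i|^p$ has expectation at most $\int_0^{Am_i}dt/\max(t,Am_i/k^2)=1+2\ln k$.
\end{proof}

Our constructions always redraw a sample until it is good. This conditioning at most doubles the expectation of a nonnegative random variable, and we never use more than a constant number of samples. So in the analysis we may assume that the samples are good when we derive pointwise bounds, and then take expectations of those bounds over unconditioned samples.

\section{One Rule per Cluster}\label{sec:exact}

Theorem~\ref{thm:exact} reduces to the following statement about weighted $\ell_\infty$ distances.

\begin{lemma}[One Box per Center]\label{lem:carve}
Let $\dist(x,y)=\max_i\omega_i|x_i-y_i|$ with $\omega_i\ge0$, and suppose that distinct centers are at positive distance. There is a random list of exactly $k$ rules, one per center, such that
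\[
\EE\,\dist(c,\pi(x))^p\le C(\ln k)^{2p}\,\dist(x,c)^p\qquad\text{for all }x\in\RR^d,\ c\in\cU.
\]
Each rule has at most $k-1$ conditions, all on coordinates with $\omega_i>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Draw a good sample and apply Lemma~\ref{lem:carve} with $\dist(x,y)=\rn{x-y}^*$. By Lemma~\ref{lem:good},
\[
\EE\|c-\pi(x)\|^p\le A\cdot C(\ln k)^{2p}\cdot2(1+2\ln k)\,\|x-c\|^p,
\]
which is~\eqref{eq:goal} with $\alpha=O(\ln^{2p+2}k)$.
\end{proof}

\subsection{The Algorithm}

Set $\eta:=4^{-p}/2$, $\beta:=\ln(2k/\eta)$ and $\eps:=\eta/(4\beta)$. \emph{Level} $j\in\mathbb Z$ has scale $R_j:=4^j$ and margin $s_j:=\eps R_j$. We \emph{open} the centers one at a time, giving each center $v$ a radius $r_v$.

First open an arbitrary center with radius $\infty$. Its rule is the last one in the list, and it counts as being above all levels. Then process the levels in decreasing order as follows.
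\begin{enumerate}
\item Call a center \emph{eligible} at level $j$ if its distance to every center opened at a higher level exceeds $3R_j$.
\item Go through the eligible centers $q$ in a fixed order. Skip $q$ if $\dist(q,v)\le r_v+s_j$ for some $v$ already opened at level $j$. Otherwise open $q$ with radius $r_q:=R_j(1+\min(Y_q,1))$, where $Y_q$ is a fresh exponential random variable of rate $\beta$.
\item Put the centers opened at level $j$ at the front of the list, in the order in which they were opened.
\end{enumerate}
No center is eligible at very high levels, and all remaining centers are opened once $3R_j$ is below the minimum distance between centers. Each level with an eligible center opens a center, so at most $k$ levels need to be processed.

Since $r_v+s_j\le3R_j$ for $v$ opened at level $j$, the list has the following property:
\begin{equation}\label{eq:inv}
\text{if $v$ was opened at level $j$ and $w$ comes after $v$ in the list, then }\dist(v,w)>r_v+s_j .
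\end{equation}

The rule of $v$ is the ball of radius $r_v$ around $v$, with the unnecessary facets removed. For each center $q$ with $\dist(v,q)>r_v$, pick a coordinate $i$ attaining this distance. Keep the condition $\omega_i(x_i-v_i)\le r_v$ if $q_i>v_i$, and $\omega_i(v_i-x_i)\le r_v$ otherwise. The resulting box $B_v$ has at most $k-1$ conditions and contains the ball. Moreover,
\begin{equation}\label{eq:prune}
x\in B_v\quad\Longrightarrow\quad\dist(v,q)\le r_v+\dist(x,q)\quad\text{for all }q\in\cU .
\end{equation}
This is trivial if $\dist(v,q)\le r_v$, and otherwise follows from the condition kept for $q$.

\subsection{Bounding the Expected Cost}

Fix a center $c$. Say that level $j$ \emph{succeeds} if some center $w$ opened at level $j$ or higher satisfies
\begin{equation}\label{eq:success}
\dist(c,w)\le3R_j\qquad\text{and}\qquad\dist(c,w)\le r_w-s_j .
\end{equation}

\begin{lemma}[A Fresh Chance at Every Level]\label{lem:success}
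Conditioned on any outcome of the higher levels, level $j$ succeeds with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
If $c$ is not eligible, it is within $3R_j$ of a center $w$ opened at a higher level. Then $r_w\ge4R_j$, and~\eqref{eq:success} holds.

Suppose that $c$ is eligible. With probability at least $1-ke^{-\beta}=1-\eta/2$, all the variables $Y_q$ of this level are at most $1$. In that case the level agrees with the uncapped process in which $r_q=R_j(1+Y_q)$.

In the uncapped process, let $w$ be the first center opened at this level with $r_w\ge\dist(c,w)-s_j$. It exists, since $c$ is either skipped or opened. By memorylessness, conditioned on the history and on this inequality, the probability that $r_w<\dist(c,w)+s_j$ is at most $2s_j\beta/R_j=\eta/2$. If neither bad event occurs, then $\dist(c,w)\le r_w-s_j\le2R_j$.
\end{proof}

\begin{lemma}[Cost After a Success]\label{lem:aftersuccess}
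If level $j$ succeeds and $\dist(x,c)\le s_j$, then $\dist(c,\pi(x))\le9R_j/\eps$.
\end{lemma}

\begin{proof}
Let $w$ satisfy~\eqref{eq:success}. Then $x\in B_w$ and $\dist(x,w)\le4R_j$. So $v:=\pi(x)$ is either $w$, in which case we are done, or comes before $w$ in the list. In the second case, let $i$ be the level of $v$. By~\eqref{eq:inv} and~\eqref{eq:prune},
\[
r_v+s_i<\dist(v,w)\le r_v+\dist(x,w)\le r_v+4R_j .
\]
Hence $R_i<4R_j/\eps$. Using~\eqref{eq:prune} again, $\dist(c,v)\le2R_i+s_j\le9R_j/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
Take any $\Delta>\dist(x,c)$. Let $j_0$ be the lowest level with $s_{j_0}\ge\Delta$, so that $R_{j_0}<4\Delta/\eps$. Let $J$ be the lowest successful level with $J\ge j_0$. By Lemma~\ref{lem:success}, $\Pr[J\ge j_0+t]\le\eta^t$. By Lemma~\ref{lem:aftersuccess},
\[
\EE\,\dist(c,\pi(x))^p\le\Big(\frac{36\Delta}{\eps^2}\Big)^p\sum_{t\ge0}(4^p\eta)^t=2\Big(\frac{36\Delta}{\eps^2}\Big)^p .
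\]
Since $1/\eps\le C\ln k$, the lemma follows by letting $\Delta$ decrease to $\dist(x,c)$.
\end{proof}

\section{A Lower Bound for Rule Lists}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Set
\[
m:=\lfloor\log_2k\rfloor,\qquad d:=6m,\qquad t:=\lceil24\ln(8N/k)\rceil .
\]
We may assume that $m\ge12$ and $t\le d/4^{p+1}$, since otherwise the claimed bound is a constant.

\paragraph{The instance.}
A uniformly random linear map $G:\mathbb F_2^m\to\mathbb F_2^d$ sends a fixed nonzero vector to a word of weight at most $d/4$ with probability at most $e^{-d/8}<2^{-m}$. So we can fix $G$ such that distinct \emph{codewords} $Gu$ differ in more than $d/4$ coordinates. Viewed as points of $\{0,1\}^d\subset\RR^d$, they are at $\ell_p$ distance more than $D:=(d/4)^{1/p}$ from each other. The data set is
\[
\cX:=\{Gu\oplus e\ :\ u\in\mathbb F_2^m,\ e\in\mathbb F_2^d\text{ of weight }t\}.
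\]
There are at most $k$ codewords. Using them as centers, every point is at distance $t^{1/p}\le D/4$ from its center.

\paragraph{Well-served points.}
Fix a list of at most $N$ rules. The label of a rule is at distance less than $D/2$ from at most one codeword, which we call the \emph{owner} of the rule. A point $Gu\oplus e$ is \emph{well served} if the first rule containing it is owned by $Gu$. Any other point is at distance at least $D/2-t^{1/p}\ge D/4$ from its label.

\begin{lemma}\label{lem:served}
At most half of the points of $\cX$ are well served.
\end{lemma}

\begin{proof}
A rule that meets $\{0,1\}^d$ does so in a subcube. Call it \emph{short} if this subcube fixes at most $m/4$ coordinates, and \emph{long} otherwise.

A long rule fixes at least $w:=\lceil d/24\rceil$ coordinates. It can serve $Gu\oplus e$ well only if $Gu$ is its owner and $e$ has prescribed values on these $w$ coordinates. Since $t\le(d-w)/2$, the fraction of such vectors $e$ is at most
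\[
\binom{d-w}{t}\Big/\binom dt\le(1-w/d)^t\le e^{-t/24}.
\]
So the long rules together serve well at most a fraction $N2^{-m}e^{-t/24}\le1/4$ of $\cX$.

For the short rules, fix $e$. As a function of $u$, the indicator that a short rule contains $Gu\oplus e$ is a product of at most $m/4$ affine functions. Hence it is a polynomial over $\mathbb F_2$ of degree at most $m/4$. Let $f_1,\dots,f_n$ be these polynomials, in list order, for the short rules that are the first rule of some point $Gu_1\oplus e,\dots,Gu_n\oplus e$, respectively. Then $f_a(u_a)=1$, and $f_b(u_a)=0$ for $b<a$. This triangular pattern makes $f_1,\dots,f_n$ linearly independent as functions, so
\[
n\le\sum_{i\le m/4}\binom mi\le2^me^{-m/8}\le2^m/4 .
\]
For this fixed $e$, each rule serves at most one point well. So the short rules also account for at most a quarter of $\cX$.
\end{proof}

Thus half of the points are at distance at least $D/4$ from their labels, while the reference clustering puts all points at distance $t^{1/p}$. The ratio of the costs is at least
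\[
\frac12\cdot\frac{(D/4)^p}{t}=\Omega(d/t)=\Omega\Big(\frac{\ln k}{\ln(2N/k)}\Big),
\]
which proves Theorem~\ref{thm:lower}.

\section{A Tight Bound with $(1+\delta)k$ Rules}\label{sec:tight}

The list of Theorem~\ref{thm:tight} has two parts. The \emph{back} uses up to $24|V|$ rules for a small set $V\subseteq\cU$. The \emph{front} uses one rule for each remaining center. We begin with the back.

\subsection{A Linear Number of Balls}

\begin{lemma}[Balls with a Gap]\label{lem:linear}
Let $V$ be a finite nonempty set of points at positive distances in a pseudometric space. There is a list of at most $12|V|$ balls centered in $V$, sorted by increasing radius and ending with a ball of radius $\infty$, with the following property. Let $x,c$ be points and let $\Delta>0$ satisfy $\dist(x,c)+\dist(c,V)\le\Delta$. If the first ball containing $x$ has center $\pi$ and radius $R$, then
\begin{enumerate}[nosep,label=(\alph*)]
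\item $\dist(c,\pi)\le5\Delta$, and
\item every $q\in V$ with $\dist(c,q)>5\Delta$ has $\dist(c,q)>R$.
\end{enumerate}
\end{lemma}

We defer the proof to Appendix~\ref{app:linear}. Property (b) says that the first ball can be much larger than $\Delta$ only if there are no centers at the distances in between.

\subsection{Merging Two Lists}

Draw two independent good samples. For $a=1,2$, apply Lemma~\ref{lem:linear} to $V$ with the distance $\rn{x-y}^\circ_a$. Merge the two lists by increasing radius, and stop at the first infinite ball. Each ball becomes a rule labeled by its center. We call the result the \emph{merged list} of $V$. It has at most $24|V|$ rules.

\begin{lemma}[Cost of the Merged List]\label{lem:merge}
For every nonempty $V\subseteq\cU$, every $x\in\RR^d$ and every $c\in\cU$, the merged list of $V$ satisfies
\[
\EE\,\|c-\pi(x)\|^p\le C\ln k\cdot\big(\|x-c\|+\sigma(c,V)\big)^p .
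\]
\end{lemma}

Taking $V=\cU$ already gives a price of $O(\ln k)$ with $24k$ rules.

\begin{proof}
If $x=c\in V$, then (a) with $\Delta\to0$ gives $\pi(x)=c$. Otherwise, scale so that $\|x-c\|+\sigma(c,V)=1$. Define
\[
\Delta_a:=\rn{x-c}_a+\rn{c-V}_a .
\]
This is a decreasing function of sample $a$. By~\eqref{eq:tail} and Lemma~\ref{lem:soft}(i),
\begin{equation}\label{eq:Delta}
\Pr[\Delta_a\ge t]\le Ct^{-p}\qquad\text{for all }t>0 .
\end{equation}
Let $\pi_a$ and $R_a$ be the center and the radius of the first ball containing $x$ in list $a$. Properties (a) and (b) hold for list $a$ with $\Delta=\Delta_a$. The merged list outputs a center $\pi_a$ with the smaller $R_a$.

By symmetry it suffices to consider the event $R_2\le R_1$. Put $\rho:=\|c-\pi_2\|/L$. We show that this event contributes at most $C$ to $\EE\rho^p$, which proves the lemma because $L^p=6\ln k$. By Lemma~\ref{lem:good} and (a),
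\begin{equation}\label{eq:rho}
\rho\le\rn{c-\pi_2}_2\le5\Delta_2 .
\end{equation}
Let $T$ be the smallest power of two with $T\ge\max(1,\Delta_1)$, so that $\Pr[T=t]\le Ct^{-p}$. Let $S_t:=\{q\in V:\|c-q\|>5Lt\}$. There are three cases.

\paragraph{Case 1: $\pi_2\notin S_T$.}
Then $\rho\le5\min(T,\Delta_2)$. The two variables are independent, so their minimum exceeds $t\geq 1$ with probability at most $Ct^{-2p}$. Its $p$th moment is therefore at most $C$.

\paragraph{Case 2: $\pi_2\in S_T$ and $\rn{x-\pi_2}^\circ_2<\rho/2$.}
Fix $q\in S_1$, and note that $\|c-q\|\ge4\|x-c\|$. Let $H$ be the set of coordinates with $|x_i-q_i|\ge|c_i-q_i|/2$. Outside $H$ we have $|c_i-q_i|\le2|x_i-c_i|$, so $\sum_{i\in H}a_i(c,q)\ge1-2^{-p}\ge1/2$.

If some $i\in H$ has $E_i\le Aa_i(c,q)$ in sample $2$, then $i$ is selected and $\rn{x-q}^\circ_2\ge\|c-q\|/(2L)$. So this case can occur with $\pi_2=q$ only if $E_i>Aa_i(c,q)$ for all $i\in H$. That is an increasing event of probability at most $e^{-A/2}=k^{-3}$. By~\eqref{eq:rho} we also need the decreasing event $5\Delta_2\ge\|c-q\|/L$. By Harris's inequality and~\eqref{eq:Delta}, the contribution of $q$ to $\EE\rho^p$ is at most $Ck^{-3}$. The sum over $q$ is at most $C$.

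\paragraph{Case 3: $\pi_2\in S_T$ and $\rn{x-\pi_2}^\circ_2\ge\rho/2$.}
Let $M_a^t:=\rn{c-S_t}_a$. Every $q\in S_T$ has $\rn{c-q}_1>5T\ge5\Delta_1$ by Lemma~\ref{lem:good}. So property (b) for list $1$ gives
\[
M_1^T>R_1\ge R_2\ge\rn{x-\pi_2}^\circ_2\ge\rho/2 .
\]
Also $M_2^T\le5\Delta_2$ by~\eqref{eq:rho}. Hence in this case
\[
\rho^p\le\min(2M_1^T,\,5\Delta_2)^p\cdot\mathbf 1[M_2^T\le5\Delta_2].
\]
Fix sample $1$, and with it the values $T=t$ and $M_1^t=\mu$. Split according to the integer $j$ with $5\Delta_2\in[2^j,2^{j+1})$. The event $5\Delta_2\ge2^j$ is decreasing and the event $M_2^t\le2^{j+1}$ is increasing. So by Harris's inequality and~\eqref{eq:Delta}, the expectation over sample $2$ is at most
\[
\sum_{j\in\mathbb Z}\min(2\mu,2^{j+1})^p\cdot C2^{-jp}\cdot\Pr[M_2^t\le2^{j+1}]
\ \le\ C\,\EE\Big[1+\Big|\ln\frac{\mu}{M_2^t}\Big|\Big].
\]
The inequality holds because, for a given value of $M_2^t$, each scale between $M_2^t$ and $\mu$ contributes at most $C$, and the larger scales contribute a geometric series.

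For a fixed $t$, the variables $M_1^t$ and $M_2^t$ have the same median. By Lemma~\ref{lem:soft}(i), $\ln(M_1^t/M_2^t)$ has second moment at most $C$. Summing over the powers of two $t\ge1$ with $S_t\ne\emptyset$ and using Cauchy--Schwarz, this case contributes at most
\[
C\sum_t\EE\Big[\mathbf 1[T=t]\Big(1+\Big|\ln\frac{M_1^t}{M_2^t}\Big|\Big)\Big]\le C\sum_t\Pr[T=t]^{1/2}\le C .\qedhere
\]
\end{proof}

\subsection{Choosing the Small Set}

From now on, set $\gamma:=\delta/46$ and $M:=\lceil\gamma^{-1}\ln(8/\gamma)\rceil$. Constants written $C_\delta$ depend only on $p$ and $\delta$. If $k\le M$, then Theorem~\ref{thm:tight} follows from Theorem~\ref{thm:exact}, so we assume that $k>M$. For $c\in\cU$, let $\cN(c)$ be the $M$ centers nearest to $c$ in the $\ell_p$ norm, including $c$ itself, with ties broken arbitrarily.

\begin{lemma}[A Small Set Near Every Center]\label{lem:subset}
There is a nonempty set $V\subseteq\cU$ with $|V|\le2\gamma k$ such that every $c\in\cU$ satisfies
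\[
\sigma(c,V)\le C_\delta\cdot\sigma\big(c,\,\cU\setminus\cN(c)\big).
\]
\end{lemma}

\begin{proof}
Let $t_c:=\sigma(c,\cU\setminus\cN(c))$, $y:=(2\ln4M)^{1/p}$ and $K:=(2M)^{1/p}y$. Consider the random set
\[
Q_c:=\{q\in\cU:\rn{c-q}\le Kt_c\}.
\]
We claim that $\Pr[|Q_c|\ge M]\ge1/4$.

Suppose first that $\|c-q\|\le yt_c$ for all $q\in\cN(c)$. By~\eqref{eq:tail}, each such $q$ misses $Q_c$ with probability at most $1/(2M)$, and the claim follows.

Otherwise, $\|c-q\|>yt_c$ for all $q\notin\cN(c)$. By~\eqref{eq:super} with $n=2$, with probability $1/2$ some $q\notin\cN(c)$ is within distance $2^{1/p}t_c$ of $c$ in both of two independent norms. If fewer than $M$ centers are this close in the first norm, then the conditional probability of that event is at most $Me^{-y^p/2}=1/4$. So with probability at least $1/4$, at least $M$ centers are this close in the first norm. Since $K\ge2^{1/p}$, the claim follows.

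Now let $V_0$ contain each center independently with probability $\gamma$. Call $c$ \emph{unlucky} for $V_0$ if, over the choice of the sample,
\[
\Pr\big[\,|Q_c|\ge M\text{ and }Q_c\cap V_0=\emptyset\,\big]>1/8 .
\]
The left side has expectation at most $e^{-\gamma M}$ over $V_0$. So $c$ is unlucky with probability at most $8e^{-\gamma M}\le\gamma$. Let $V$ consist of $V_0$ and the unlucky centers. Then $\EE|V|\le2\gamma k$, and we fix an outcome with $|V|\le2\gamma k$.

Every center $c$ now satisfies $\Pr[Q_c\cap V\ne\emptyset]\ge1/8$. In particular $V$ is nonempty. Lemma~\ref{lem:soft}(i) with the factor $4$ in place of $y$ then gives $\sigma(c,V)\le4Kt_c$.
\end{proof}

\subsection{The Front of the List}

Fix $V$ as in Lemma~\ref{lem:subset}. Draw four independent good samples, numbered $1$ to $4$, and let
\[
\dist(x,y):=\max_{a\le4}\rn{x-y}^\circ_a .
\]
Balls for this distance are boxes. Order $\cU\setminus V$ arbitrarily. In this order, give each $q\in\cU\setminus V$ the rule $\{x:\dist(x,q)\le r_q\}$, where
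\begin{equation}\label{eq:radius}
r_q:=\frac12\min\Big\{\min_{q'\text{ after }q}\dist(q,q'),\ \ \min_{a\le4}\rn{q-V}_a\Big\}.
\end{equation}
After these rules, append the merged list of $V$, built from two further independent samples. The total number of rules is at most $k+23|V|\le(1+\delta)k$. For $p=2$, the six samples select $O(k\ln k)$ features.

\subsection{The Expected Cost}

Fix $x\in\RR^d$ and $c\in\cU$. Write
\[
r:=\|x-c\|,\qquad\sigma:=\sigma(c,V),\qquad\Delta:=\max_{a\le4}\rn{x-c}_a,\qquad\lambda:=3^M+1 .
\]
For $a,b\le4$, let $\cB_{ab}$ be the event that
\[
\rn{c-V}_a\le\lambda\rn{x-c}_b\qquad\text{or}\qquad\rn{c-(\cU\setminus\cN(c))}_a\le\lambda\rn{x-c}_b .
\]
Let $\cB$ be the union of these sixteen events. By Lemmas~\ref{lem:soft}(ii) and~\ref{lem:subset}, $\Pr[\cB_{ab}]\le C_\delta(r/\sigma)^p$ whenever $\sigma>0$. Considering the cases $\sigma\le r$ and $\sigma>r$ separately, we get
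\begin{equation}\label{eq:bad}
(r+\sigma)^p\,\Pr[\cB_{ab}]\le C_\delta\,r^p .
\end{equation}

\begin{lemma}[Cost Outside $\cB$]\label{lem:front}
If $\cB$ does not occur, then $\pi(x)\in\cN(c)$ and $\dist(c,\pi(x))\le\lambda\Delta$. Consequently, the complement of $\cB$ contributes at most $C_\delta r^p$ to $\EE\|c-\pi(x)\|^p$.
\end{lemma}

\begin{proof}
Outside $\cB$, every center $q$ with $\dist(c,q)\le\lambda\Delta$ lies in $\cN(c)\setminus V$. We construct centers $q_0,q_1,\dots$ in $\cN(c)\setminus V$, increasing in the order of the front, such that $\dist(x,q_j)\le3^j\Delta$. Start with $q_0=c$. Since the $q_j$ are distinct, we always have $j\le M-1$.

Suppose that $x$ is not in the rule of $q_j$, so that $r_{q_j}<3^j\Delta$. If the minimum in~\eqref{eq:radius} were attained by some $\rn{q_j-V}_a$, we would have
\[
\rn{c-V}_a\le\Delta+3^j\Delta+2\cdot3^j\Delta\le\lambda\Delta ,
\]
and $\cB$ would occur. So there is a later center $q_{j+1}$ with $\dist(q_j,q_{j+1})<2\cdot3^j\Delta$. It satisfies $\dist(x,q_{j+1})\le3^{j+1}\Delta$ and $\dist(c,q_{j+1})\le\lambda\Delta$, so it lies in $\cN(c)\setminus V$.

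The construction must stop, so $x$ lies in the rule of some $q_j$. Then $q:=\pi(x)$ is $q_j$ or an earlier center. In the latter case $\dist(x,q)\le r_q\le\dist(q,q_j)/2$, which implies $\dist(x,q)\le\dist(x,q_j)$. In both cases $\dist(c,q)\le\lambda\Delta$, and so $q\in\cN(c)$.

The contribution to the expectation is therefore at most a constant times
\[
\sum_{q\in\cN(c)\setminus\{c\}}\|c-q\|^p\sum_{b\le4}\Pr\big[\rn{c-q}_1\le\lambda\rn{x-c}_b\big]\le CM\lambda^pr^p ,
\]
where we used Lemma~\ref{lem:soft}(ii) with $S=\{q\}$.
\end{proof}

\begin{lemma}[Cost on $\cB$]\label{lem:back}
Each event $\cB_{ab}$ contributes at most $C_\delta\ln k\cdot r^p$ to $\EE\|c-\pi(x)\|^p$.
\end{lemma}

\begin{proof}
If $x$ lies in no rule of the front, it is labeled by the merged list of $V$. That list is independent of $\cB_{ab}$. By Lemma~\ref{lem:merge}, this possibility contributes at most $C\ln k\cdot(r+\sigma)^p\Pr[\cB_{ab}]$.

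Suppose instead that $x$ is labeled by $q\in\cU\setminus V$. For $e\le4$, put $\Delta_e:=\rn{x-c}_e+\rn{c-V}_e$. By~\eqref{eq:radius} and the triangle inequality,
\[
\rn{x-q}^\circ_e\le\tfrac12\rn{q-V}_e\le\tfrac12\big(\rn{x-q}^\circ_e+\Delta_e\big).
\]
So $\rn{x-q}_e^\circ\le\Delta_e$, and Lemma~\ref{lem:good} gives $\|c-q\|\le2L\Delta_e$. This holds for all four samples. Choose two distinct indices $e,e'\notin\{a,b\}$. Then $\min(\Delta_e,\Delta_{e'})$ is independent of $\cB_{ab}$. By~\eqref{eq:Delta}, after rescaling, its $p$th moment is at most $C(r+\sigma)^p$. So this possibility also contributes at most $C\ln k\cdot(r+\sigma)^p\Pr[\cB_{ab}]$. The lemma now follows from~\eqref{eq:bad}.
\end{proof}

Together, Lemmas~\ref{lem:front} and~\ref{lem:back} give~\eqref{eq:goal} with $\alpha=C_\delta\ln k$. This proves Theorem~\ref{thm:tight}.

\begin{proof}[Proof of Corollary~\ref{cor:other}]
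Both of our constructions satisfy $\EE\|x-\pi(x)\|^p\le\alpha\|x-c\|^p$ for all $x$ and $c$, with the factor $\alpha\ge1$ stated in the corresponding theorem. By Jensen's inequality, $\EE\|x-\pi(x)\|^z\le\alpha^{z/p}\|x-c\|^z$ for $z\le p$. In the instance of \S\ref{sec:lower}, the ratio of the costs for exponent $z$ is at least $\frac12(D/4)^z/t^{z/p}=\Omega((\ln k)^{z/p})$ when $N\le2k$.

For a Gaussian kernel, the squared distance between $x$ and $y$ in feature space is $f(\|x-y\|_2^2)$, where $f(s)=2(1-e^{-\theta s})$ for some $\theta>0$. Replacing the mean of each optimal cluster by the best data point of that cluster at most doubles the cost. We use these data points as the reference centers. Since $f$ is concave and increasing with $f(0)=0$,
\[
\EE f(\|x-\pi(x)\|_2^2)\le f(\alpha\|x-c\|_2^2)\le\alpha f(\|x-c\|_2^2).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

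\paragraph{The list.}
Define nested nets $N_j$ for $j\in\mathbb Z$. Let $N_j=V$ as long as $2^j$ is at most the minimum distance in $V$. After that, let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances at least $2^j$. Every point of $V$ is within $2^{j+1}$ of $N_j$. For large $j$, the net consists of a single point $u_\infty$.

Call $u\in N_j$ \emph{isolated at level $j$} if every other point of $N_j$ is at distance more than $16\cdot2^j$ from $u$. In that case $u\in N_{j+1}$, by maximality. For each $j$ and each $u\in N_j$ that is not isolated at level $j$, the list contains the ball of radius $4\cdot2^j$ around $u$. It ends with the ball of radius $\infty$ around $u_\infty$.

\paragraph{The number of balls.}
Assign to each non-isolated $u\in N_j$ another point $n(u)\in N_j$ within distance $16\cdot2^j$. The points of $N_{j+6}$ are at distance at least $64\cdot2^j$ from each other. So $n$ maps the non-isolated points lying in $N_{j+6}$ injectively into $N_j\setminus N_{j+6}$. Hence level $j$ has at most $2(|N_j|-|N_{j+6}|)$ balls. The sum over $j$ telescopes to at most $12(|V|-1)$.

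\paragraph{The first ball containing $x$.}
Choose $h$ with $2^h<\Delta\le2^{h+1}$. Let $u\in N_h$ be within $2^{h+1}$ of a point of $V$ nearest to $c$. Then
\[
\dist(c,u)\le3\Delta\qquad\text{and}\qquad\dist(x,u)\le4\cdot2^h .
\]
If $R\le4\cdot2^h$, then $R<4\Delta$, and both (a) and (b) are immediate.

Otherwise $u$ is isolated at level $h$. Let $\ell>h$ be the first level above $h$ at which $u$ is not isolated, with $\ell=\infty$ if there is none (and then $u=u_\infty$). For $h<j\le\ell$, any other point of $N_j$ is at distance more than $16\cdot2^{j-1}$ from $u$. It is therefore at distance more than $4\cdot2^j$ from $x$. So the first ball containing $x$ has $\pi=u$ and $R=4\cdot2^\ell$. This proves (a).

For (b), let $q\in V$ satisfy $\dist(c,q)>5\Delta$. Then $\dist(q,u)>2\Delta>2^{h+1}$. Suppose that $h\le j<\ell$ and $\dist(q,u)>2^{j+1}$. Then $q$ is within $2^{j+1}$ of a point of $N_j$ other than $u$, and so $\dist(q,u)>14\cdot2^j>2^{j+2}$. By induction on $j$, the level $\ell$ is finite and $\dist(q,u)>7\cdot2^\ell$. Since $\Delta\le2^\ell$, we conclude that $\dist(c,q)>7\cdot2^\ell-3\Delta\ge R$. \qed

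\end{document}
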